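\documentclass{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
  \newtheorem{thm}{Theorem}[section]
  \newtheorem{lem}[thm]{Lemma}
  \newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
  \newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Q}{{\mathbb{Q}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\cA}{{\mathcal{A}}}
\newcommand{\cB}{{\mathcal{B}}}
\newcommand{\cC}{{\mathcal{C}}}
\newcommand{\cI}{{\mathcal{I}}}
\newcommand{\cP}{{\mathcal{P}}}
\newcommand{\cV}{{\mathcal{V}}}
\newcommand{\fa}{{\mathfrak{a}}}
\newcommand{\fv}{{\mathfrak{v}}}
\newcommand{\e}{{\varepsilon}}
\newcommand{\st}[2]{{#1\!\frown\!#2}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\trdeg}{trdeg}
\begin{document}
\title{Finite type invariants determined by the $0$-surgery of a knot}
\author{Claude}
\date{Autonomous unpublished manuscript}
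\begin{abstract}
We determine all the polynomial relations between the rational Vassiliev
invariants of two knots with the same $0$-surgery, and show that knots with
diffeomorphic traces satisfy no further relation.
This classifies the Vassiliev invariants determined by the $0$-surgery.
They come from the Alexander polynomial up to degree six, but not in degree
seven. For a fixed number of loops they have asymptotically the same
transcendence degree as all Vassiliev invariants.
\end{abstract}
\maketitle

T.T.Q.~Le, J.~Murakami and T.~Ohtsuki \cite{LMO} constructed an invariant of
$3$-manifolds from the Kontsevich invariant \cite{Ko,BN} of a surgery link.
When it is applied to a Dehn surgery of non-zero slope on a knot, it gives many
finite type (Vassiliev) invariants of the knot which depend only on the
surgered manifold.
T.~Ito \cite{Ito} used them to obtain constraints on knots with a common
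surgery.
For the slope $0$ this method yields only the Alexander polynomial, by a
theorem of S.~Garoufalidis and N.~Habegger \cite{GH}.
On the other hand, knots with the same $0$-surgery are of particular interest
because of their relation to the smooth $4$-dimensional Poincar\'e conjecture,
and many pairs are known; see \cite{MP,KS}.

Finer perturbative invariants of $3$-manifolds with first Betti number one
were defined by Ohtsuki \cite{Oh3}, C.~Lescop \cite{Le} and T.~Watanabe
\cite{Wa}.
The work closest to ours is that of Lescop.
She determined how her $2$-loop invariant varies among the knots in rational
homology spheres with a given $0$-surgery.
These results leave open which Vassiliev invariants of knots in $S^3$ are
determined by the $0$-surgery, and whether the $4$-dimensional trace of the
surgery determines more of them.

In this paper we answer both questions for rational invariants, in every
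degree and for every number of loops.
We regard the Kontsevich invariant of a knot as a volume form, on which a group
of diagrammatic changes of variables acts.
We show that knots with the same $0$-surgery lie in one orbit, and that pairs
of knots with the same trace are Zariski dense among the pairs of points in a
common orbit.
Thus a Vassiliev invariant is determined by the $0$-surgery, or by the trace,
exactly when it vanishes on divergences.
There turn out to be many such invariants besides the coefficients of the
Alexander polynomial.

Divergences of diagrams appeared in the work of D.~Bar-Natan, Garoufalidis,
L.~Rozansky and D.P.~Thurston on the {\AA}rhus integral \cite{BGRT}.
Related ideas for manifolds with positive Betti number are Garoufalidis' brane
relation \cite{Ga} and the effective action modulo canonical transformations
of A.S.~Cattaneo and P.~Mnev \cite{CM}.

\section{Statement of the results}

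Knots are oriented and lie in $S^3$.
Let $S^3_0(K)$ be the result of $0$-surgery on $K$.
It is the boundary of the \emph{trace} of $K$, which is the $4$-ball with a
$2$-handle attached along $K$ with framing $0$.
Adapting the terminology of \cite{KS}, we call $K$ and $K'$ \emph{friends} if
there is an orientation-preserving diffeomorphism $S^3_0(K)\to S^3_0(K')$
taking the homology class of the meridian of $K$ to that of $K'$.
We call them \emph{trace friends} if some such diffeomorphism extends over the
traces.

A \emph{Jacobi diagram} is a vertex-oriented uni-trivalent graph whose
univalent vertices (\emph{legs}) are colored.
Its degree is half the number of its vertices.
The number of \emph{loops} of a connected diagram is its first Betti number,
and a \emph{strut} is a component without trivalent vertices.
All spaces of diagrams are over $\Q$, are taken modulo the AS and IHX
relations, and are completed by degree.
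Linear forms on them are required to vanish in large degrees, and a
\emph{polynomial function} is a polynomial in finitely many linear forms.

Let $\cP$ be the space of connected diagrams other than the strut, with at
least one leg and with all legs colored $x$.
Let $\cB$ be the algebra generated by $\cP$ under disjoint union.
Let $Z(K)$ be the Kontsevich invariant of $K$ with framing $0$, let $\nu$ be
its value on the unknot, and let $\chi$ be the symmetrization
(Poincar\'e--Birkhoff--Witt) isomorphism.
We put
\[
  z(K)=\chi^{-1}\bigl(\nu\,Z(K)\bigr)=\exp F(K)\in\cB,
  \qquad F(K)\in\cP.
\]
Every $\Q$-valued Vassiliev invariant is uniquely of the form $W\circ z$ for a
linear form $W$ on $\cB$.

Let $\fv$ be the space of connected diagrams with one leg colored $y$ and at
least two other legs, all colored $x$.
For a diagram $X$ with one $y$-leg, let $\dv X$ be the sum of all ways of
gluing this leg to an $x$-leg of $X$.
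Let $X(D)$ be the sum of all ways of gluing it to an $x$-leg of another diagram
$D$.
Then $\fv$ is a pro-nilpotent Lie algebra with bracket $[X,Y]=X(Y)-Y(X)$, and
it acts on $\cB$ by
\begin{equation}\label{eq:action}
  X\cdot D=\dv(X\sqcup D)=(\dv X)\,D+X(D).
\end{equation}
Since $X\cdot e^F=(\dv X+X(F))e^F$ for $F\in\cP$, the group $\Gamma=\exp\fv$
acts on $\cP$ by affine transformations, according to
$e^{\gamma F}=\gamma\cdot e^F$.

\begin{thm}\label{thm:main}
If $K$ and $K'$ are friends, then $F(K')=\gamma F(K)$ for some
$\gamma\in\Gamma$.
Conversely, let $\Phi$ be a polynomial function on $\cP\times\cP$ such that
$\Phi(F(K),F(K'))=0$ for all trace friends $K$, $K'$.
Then $\Phi(F,\gamma F)=0$ for all $F\in\cP$ and $\gamma\in\Gamma$.
\end{thm}

\begin{cor}\label{cor}
For a Vassiliev invariant $v=W\circ z$ the following are equivalent.
\begin{enumerate}
\item[(a)] $v(K)=v(K')$ for all friends $K$, $K'$.
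\item[(b)] $v(K)=v(K')$ for all trace friends $K$, $K'$.
\item[(c)] $W(\dv(X\sqcup D))=0$ for all $X\in\fv$ and $D\in\cB$.
\end{enumerate}
\end{cor}

\begin{rem}
Reversing the orientation of $K$ multiplies the terms of $z(K)$ with $k$ legs
by $(-1)^k$.
Hence $v$ depends only on the oriented manifold $S^3_0(K)$, with no meridian
class specified, if and only if (c) holds and $W$ vanishes on diagrams with an
odd number of legs.
Note also that there are friends whose traces are not diffeomorphic \cite{Ya}.
\end{rem}

Let $\cI$ be the algebra of Vassiliev invariants satisfying these conditions.
Let $\cP(\ell,n)$ be the quotient of $\cP$ by the diagrams with more than
$\ell$ loops or of degree more than $n$.
Let $\cV(\ell,n)$ be the algebra of invariants which are polynomial functions
of the image of $F(K)$ in $\cP(\ell,n)$.

\begin{thm}\label{thm:size}
\begin{enumerate}
\item Suppose that $v\in\cI$ has degree at most $6$, or is a polynomial in the
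coefficients of the colored Jones polynomials expanded in $h=\log q$.
Then $v$ is a polynomial in the coefficients $c_2,c_4,\dots$ of the Conway
polynomial.
\item For $i\ge0$ and $j\ge1$ there are invariants $v_{i,j}\in\cI$ of degree
$2i+6j+1$ which, together with $c_2,c_4,\dots$, are algebraically independent.
\item Fix $\ell\ge1$. There are constants $C,C'>0$ such that for all large $n$
\[
  \trdeg\cV(\ell,n)\ge Cn^{\ell},\qquad
  \trdeg\cV(\ell,n)-\trdeg\bigl(\cI\cap\cV(\ell,n)\bigr)\le C'n^{\ell-1}.
\]
\end{enumerate}
\end{thm}

\begin{rem}
The invariant $v_{0,1}$ of degree $7$ is given explicitly in \eqref{eq:v7}.
H.~Murakami and Ohtsuki \cite{MO} showed, by realizing diagrams by claspers,
that the Vassiliev invariants determined by the Seifert matrix are polynomials
in the $c_{2k}$.
So no $v_{i,j}$ is determined by the Seifert matrix.
\end{rem}

\section{Jacobi diagrams, the {\AA}rhus integral and claspers}

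In this section we collect what we need about diagrams and the Kontsevich
invariant, and we prove a density lemma for string links.
For general background see \cite{BN,Oh1}.

The \emph{internal degree} of a diagram is the number of its trivalent
vertices, and $O(m)$ stands for terms of internal degree at least $m$.
Gluing legs preserves the internal degree.
For a finite set of colors there are finitely many diagrams without struts of
each internal degree, so the two degrees define the same completion of the
space of such diagrams.
We use the following result of P.~Vogel.

\begin{lem}[{\cite[Section 4]{Vo}}]\label{lem:vogel}
A connected diagram with exactly one leg is zero.
On the space of connected diagrams other than the strut with exactly two legs,
colored $x$ and $y$, gluing the two legs together is an injective map.
\end{lem}

We define $\cP^+\supset\cP$ and $\cB^+\supset\cB$ by allowing trivalent
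components without legs.
We define $\fv^+\supset\fv$ by allowing any number of $x$-legs, the strut
being still excluded.
For $X,Y,X'\in\fv^+$ the element $X(Y(X'))-(X(Y))(X')$ is symmetric in $X$ and
$Y$, which gives the Jacobi identity.
Similarly $X\cdot(Y\cdot D)+Y(X)\cdot D$ is symmetric in $X$ and $Y$, because
it is the sum of all ways of gluing the two $y$-legs to distinct $x$-legs of
$X\sqcup Y\sqcup D$.
Hence \eqref{eq:action} is a Lie algebra action of $\fv^+$ on $\cB^+$.
It raises the internal degree, and $\Gamma^+=\exp\fv^+$ acts on $\cP^+$.

\begin{lem}\label{lem:vacuum}
If $\gamma\in\Gamma^+$ and both $F$ and $\gamma F$ lie in $\cP$, then
$\gamma\in\Gamma$.
\end{lem}

\begin{proof}
Let $\gamma=\exp X$, and let $X'$ be the part of $X$ with exactly one $x$-leg.
Then $X-X'\in\fv$ by Lemma~\ref{lem:vogel}.
The legless part of $X\cdot D$ is $\dv X'$ times the legless part of $D$.
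So the legless part of $\gamma\cdot e^F$ is $\exp(\dv X')$.
Hence $\dv X'=0$, and $X'=0$ by Lemma~\ref{lem:vogel}.
\end{proof}

The map $\chi$ takes $\cB$ onto the subalgebra of $\cA(S^1)$ generated by the
primitive elements of degree at least $2$.
This subalgebra contains every $Z(K)$ and is isomorphic to the quotient of
$\cA(S^1)$ by isolated chords.
So by Kontsevich's theorem \cite{Ko,BN}, $W\mapsto W\circ z$ identifies the
linear forms on $\cB$ vanishing in degrees above $d$ with the Vassiliev
invariants of degree at most $d$.
Since $\cB$ is the symmetric algebra of $\cP$, the functions $F\mapsto W(e^F)$
are exactly the polynomial functions on $\cP$, and such a function determines
$W$.
Now we can deduce the corollary from Theorem~\ref{thm:main}.

\begin{proof}[Proof of Corollary~\ref{cor}]
Condition (c) holds if and only if $W(X\cdot e^F)=0$ for all $X$ and $F$, that
is, if and only if the function $F\mapsto W(e^F)$ is $\Gamma$-invariant.
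So (c) implies (a), and clearly (a) implies (b).
To see that (b) implies (c), take $\Phi(F,F')=W(e^F)-W(e^{F'})$.
\end{proof}

Next we recall the {\AA}rhus integral \cite{BGRT}.
Let $\st{u}{u'}$ denote the strut with colors $u$ and $u'$.
Let $(l_{ij})$ be an invertible symmetric matrix with inverse $(l^{ij})$, and
let $P$ be a series of diagrams containing no strut $\st{u_i}{u_j}$.
The formal Gaussian integral is
\[
  \int \exp\Bigl(\frac12\sum l_{ij}\,\st{u_i}{u_j}\Bigr)P\,du
  =\Bigl\langle\exp\Bigl(-\frac12\sum l^{ij}\,\st{u_i}{u_j}\Bigr),
   P\Bigr\rangle,
\]
where the bracket glues all $u_i$-legs on the left to all $u_i$-legs on the
right, for every $i$, in all possible ways.
For a framed link $L$, let $\check Z(L)$ be $Z(L)$ multiplied by $\nu$ on every
component.

\begin{thm}[\cite{LMO,BGRT,BL}; see also {\cite[Section 3]{CHM}}]
\label{thm:aarhus}
Let $L\cup J$ be a framed link such that surgery on $L$ gives $S^3$ and takes
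the knot $J$ to a knot $K$ with framing $0$.
Lift $\check Z(L\cup J)$ in any way to a group-like series $H$ of diagrams on
intervals, colored $u_i$ for $L$ and $x$ for $J$.
Then
\[
  z(K)=Z_+^{-\sigma_+}Z_-^{-\sigma_-}\int\chi^{-1}(H)\,du .
\]
Here $\sigma_\pm$ are the numbers of positive and negative eigenvalues of the
linking matrix of $L$, and $Z_\pm$ are fixed group-like series without legs.
\end{thm}

Let $\cA$ be the Hopf algebra of diagrams on three upward strands $r$, $b$,
$g$.
We fix a rational associator and a parenthesization of the strands.
Then $Z$ is a multiplicative map from framed string links to group-like
elements of $\cA$.
Deleting the strand $b$ corresponds to the algebra homomorphism $\e_b$ which
kills the diagrams with a leg on $b$, and likewise for $g$.
The coalgebra isomorphism $\chi$ commutes with $\e_b$ and $\e_g$.

Every framed link of three components is the closure $\hat\sigma$ of a framed
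string link $\sigma$.
We obtain $Z(\hat\sigma)$ by putting $Z(\sigma)$ between the values of a fixed
triple cap and a fixed triple cup, which are group-like.
Moving these and the factors $\nu$ along the closed strands, we find a
group-like element $\kappa\in\cA$, independent of $\sigma$, such that
\begin{equation}\label{eq:closure}
  Z(\sigma)\kappa\ \text{ is a lift of }\ \check Z(\hat\sigma).
\end{equation}

Finally we turn to K.~Habiro's claspers.
Let $D\in\cA$ be a tree of degree $k\ge2$ attached to the strands.
Let $\sigma_D$ be the string link, with framing $0$, obtained from the trivial
one by surgery along a tree clasper which embeds $D$.

\begin{thm}[\cite{Ha}; see also {\cite[Appendix E]{Oh1}}]\label{thm:clasper}
We have $Z(\sigma_D)=1\pm D+(\text{terms of degree}>k)$.
If a strand which meets $D$ is deleted, then $\sigma_D$ becomes trivial.
\end{thm}

We call a string link \emph{admissible} if its framings and linking numbers
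vanish, and it becomes trivial when either one of the strands $b$, $g$ is
deleted.
Admissible string links are closed under products.
Let $\cC$ be the space of connected diagrams other than struts with legs
colored by $r$, $b$, $g$, the legless diagrams being included.
Let $\cC_{bg}$ be spanned by those with at least one $b$-leg and at least one
$g$-leg.
Then $\fa=\chi(\cC_{bg})$ is the Lie algebra of primitive elements of $\cA$
which have no term of degree $1$ and are killed by $\e_b$ and $\e_g$.
So $Z(\sigma)\in\exp\fa$ for every admissible $\sigma$.

\begin{lem}\label{lem:dense}
A polynomial function on $\cA$ which vanishes at $Z(\sigma)$ for all admissible
$\sigma$ vanishes on $\exp\fa$.
\end{lem}

\begin{proof}
The space $\fa$ is spanned by the connected diagrams of degree at least $2$
attached to the strands and meeting both $b$ and $g$.
We claim that the trees among them suffice.
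Given such a diagram with a cycle, take a shortest path from a leg to a vertex
lying on a cycle.
If the path has more than one edge, the IHX relation at its last edge replaces
the diagram by two diagrams with shorter paths.
If it has one edge, the STU relation replaces the diagram by two connected
diagrams with one loop less, which meet the same strands.
This proves the claim.

Fix $n$ and work modulo degrees above $n$.
Choose such trees $D_1,\dots,D_k$, ordered by degree, which form a basis of
$\fa$.
By Theorem~\ref{thm:clasper} each $\sigma_i=\sigma_{D_i}$ is admissible, and
$\log Z(\sigma_i)$ is $\pm D_i$ plus terms of higher degree.
By induction on the degree, the polynomial map
\[
  \Q^k\to\exp\fa,\qquad
  (m_1,\dots,m_k)\mapsto Z(\sigma_1)^{m_1}\cdots Z(\sigma_k)^{m_k}
\]
is surjective.
When the $m_i$ are non-negative integers, its value is the invariant of an
admissible string link.
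A polynomial on $\Q^k$ vanishing at all such points is zero.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

We present friends by a variant of the RBG links of L.~Piccirillo \cite{Pi}
and of C.~Manolescu and Piccirillo \cite{MP}.
By an \emph{RBG link} we mean an oriented framed link $L=R\cup B\cup G$ with
linking matrix
\[
  \begin{pmatrix} f&1&-1\\ 1&0&0\\ -1&0&0\end{pmatrix},\qquad f\in\Z,
\]
such that surgery on $R\cup G$ and surgery on $R\cup B$ both give $S^3$.
Let $K_B$ be the image of $B$ after the first surgery, and $K_G$ the image of
$G$ after the second.
Surgery on $L$ gives a manifold with first homology $\Z$, in which the
meridians of $B$ and $G$ represent the same generator.
So $K_B$ and $K_G$ have framing $0$ and are friends.
The next lemma is essentially contained in \cite{MP}.

\begin{lem}\label{lem:rbg}
For any friends $K$, $K'$ there is an RBG link with $K_B=K$ and $K_G=K'$.
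\end{lem}

\begin{proof}
Let $\mu\subset S^3_0(K')$ be a meridian of $K'$ with framing $0$.
Let $R$ be the corresponding framed knot in $S^3_0(K)$, moved off the surgery
torus.
It has linking number $1$ with $B=K$.
Let $G$ be a small meridian of $R$ with framing $0$ and linking number $-1$.
The surgeries on $R$ and $G$ cancel in a neighborhood of $R$, so $K_B=K$.
Since $\mu$ is isotopic to the core of the surgery torus, its exterior in
$S^3_0(K')$ is the exterior of $K'$.
Here the framing curve of $\mu$ is the meridian of $K'$, and the negatively
oriented meridian of $\mu$ is the longitude of $K'$.
So surgery on $R\cup B$ gives $S^3$, and $K_G=K'$.
\end{proof}

Let $L$ be an RBG link and $H\in\cA$ a group-like lift of $\check Z(L)$.
We can write
\begin{equation}\label{eq:t}
  (Z_+Z_-)^{-1}\chi^{-1}(H)
  =\exp\Bigl(\frac f2\,\st rr+\st rb-\st rg+t\Bigr),\qquad t\in\cC.
\end{equation}
For a diagram $D$ and colors $u$, $u'$, let $\partial_{uu'}D$ be the sum, over
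ordered pairs of distinct legs colored $u$ and $u'$, of the diagram with these
two legs glued.
Let $\partial_uD$ be the sum of all ways of recoloring one $u$-leg by $y$.
Let $\rho$ be the algebra homomorphism which kills the diagrams with an
$r$-leg and recolors all $b$-legs and $g$-legs by $x$.
We put
\[
  \Lambda_0=\partial_{rg}+\frac f2\,\partial_{gg},\qquad
  \Lambda_1=-\partial_{rb}+\frac f2\,\partial_{bb}.
\]

\begin{lem}\label{lem:gauss}
We have $z(K_B)=\rho(e^{\Lambda_0}e^t)$ and $z(K_G)=\rho(e^{\Lambda_1}e^t)$.
\end{lem}

\begin{proof}
The linking matrix of $R\cup G$ has $\sigma_+=\sigma_-=1$, and its inverse is
$\left(\begin{smallmatrix}0&-1\\-1&-f\end{smallmatrix}\right)$.
By Theorem~\ref{thm:aarhus},
\[
  z(K_B)=\Bigl\langle\exp\Bigl(\st rg+\frac f2\,\st gg\Bigr),\
  \exp(\st rb)\,e^t\Bigr\rangle,
\]
where the $r$-legs and $g$-legs are glued and $b$ is read as $x$.
In this sum every $r$-leg of $e^t$ is joined to a $g$-leg.
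Each remaining $g$-leg is either joined to another $g$-leg, with a factor $f$,
or joined to a strut $\st rb$ and so recolored by $b$.
This is the first formula.
In the same way
\[
  z(K_G)=\Bigl\langle\exp\Bigl(-\st rb+\frac f2\,\st bb\Bigr),\
  \exp(-\st rg)\,e^t\Bigr\rangle,
\]
where the $r$-legs and $b$-legs are glued, and this is the second formula.
\end{proof}

We now interpolate between the two formulas, in the manner of J.~Moser's
argument for volume forms \cite{Mo}.
For any $t\in\cC$ put $\Lambda_s=(1-s)\Lambda_0+s\Lambda_1$.
The series $e^{\Lambda_s}e^t$ is a sum over all partial pairings of the legs
of $e^t$, with a weight for each pair.
So it is the exponential of its connected part $t_s\in\cC$, which is a
polynomial in $s$ in each internal degree.
Put
\[
  \xi=-\partial_r+\frac f2(\partial_b-\partial_g),\qquad
  F_s(t)=\rho(t_s)\in\cP^+,\qquad X_s(t)=\rho(\xi t_s)\in\fv^+ .
\]
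Let $\gamma_s\in\Gamma^+$ be the solution of $d\gamma_s/ds=X_s(t)\gamma_s$
with $\gamma_0=1$, and put $\gamma(t)=\gamma_1$.
By the Magnus expansion,
\begin{equation}\label{eq:magnus}
  \log\gamma(t)=\int_0^1X_s(t)\,ds
  +(\text{iterated integrals of brackets of the $X_s(t)$}).
\end{equation}

\begin{lem}\label{lem:moser}
We have $F_1(t)=\gamma(t)F_0(t)$.
Moreover, if $\delta\in\cC$ is homogeneous of internal degree $m$, then
\begin{align*}
  F_0(t+\delta)&=F_0(t)+\rho(e^{\Lambda_0}\delta)+O(m+1),\\
  \log\gamma(t+\delta)&=\log\gamma(t)
   +\int_0^1\rho(\xi e^{\Lambda_s}\delta)\,ds+O(m+1).
\end{align*}
\end{lem}

\begin{proof}
For $u\in\{r,b,g\}$ we have
$\rho\circ(\partial_{ub}+\partial_{ug})=\dv\circ\rho\circ\partial_u$, because
both sides glue a $u$-leg to another leg colored $b$ or $g$.
Since $\partial_{bg}=\partial_{gb}$, it follows that
$\rho\circ(\Lambda_1-\Lambda_0)=\dv\circ\rho\circ\xi$.
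Also $\xi e^{t_s}=(\xi t_s)e^{t_s}$.
Therefore
\[
  \frac{d}{ds}e^{F_s(t)}=\rho\bigl((\Lambda_1-\Lambda_0)e^{t_s}\bigr)
  =\dv\bigl(X_s(t)\sqcup e^{F_s(t)}\bigr)=X_s(t)\cdot e^{F_s(t)},
\]
which proves the first assertion.

Every diagram in $\cC$ has positive internal degree, so
$e^{t+\delta}=e^t+\delta+O(m+1)$.
As $\Lambda_s$ preserves the internal degree, we get
$(t+\delta)_s=t_s+e^{\Lambda_s}\delta+O(m+1)$.
The two formulas follow, since the bracket terms in \eqref{eq:magnus} change
only by $O(m+1)$.
\end{proof}

We first show that friends lie in one orbit.

\begin{proof}[Invariance]
Let $K$ and $K'$ be friends.
By Lemmas~\ref{lem:rbg} and~\ref{lem:gauss} there are $f$ and $t$ with
$F(K)=F_0(t)$ and $F(K')=F_1(t)$.
Then $F(K')=\gamma(t)F(K)$ by Lemma~\ref{lem:moser}, and $\gamma(t)\in\Gamma$
by Lemma~\ref{lem:vacuum}.
\end{proof}

It remains to show that trace friends satisfy no other relation.

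\begin{proof}[Density]
From now on $f=0$.
Let $\tau$ be a pure braid with framing $0$ whose linking matrix is that of an
RBG link.
For an admissible $\sigma$, let $R\cup B\cup G$ be the closure of $\sigma\tau$.
Then $R\cup B$ and $R\cup G$ are Hopf links with framing $0$, so this is an
RBG link.
As in \cite{Pi}, consider the $4$-manifold with a $1$-handle given by $R$ and
$2$-handles attached along $B$ and $G$.
Cancelling the $1$-handle with $G$ gives the trace of $K_B$, and cancelling it
with $B$ gives the trace of $K_G$.
Hence $K_B$ and $K_G$ are trace friends.

Put $H_0=Z(\tau)\kappa$.
For $a\in\exp\fa$, define $t(a)$ by \eqref{eq:t} with $H=aH_0$.
By \eqref{eq:closure} and Lemma~\ref{lem:gauss}, the conditions
\begin{equation}\label{eq:conditions}
  F_0(t)\in\cP,\qquad F_1(t)\in\cP,\qquad \Phi(F_0(t),F_1(t))=0
\end{equation}
hold for $t=t(Z(\sigma))$ whenever $\sigma$ is admissible.
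Each coordinate of $F_0(t(a))$ and $F_1(t(a))$ is a polynomial function of
$a$.
So by Lemma~\ref{lem:dense} these conditions hold for every $t(a)$.

The elements $aH_0$ are exactly the group-like elements which have the same
part of degree $1$ as $H_0$ and the same images under $\e_b$ and $\e_g$.
Applying $\log\circ\chi^{-1}$, we see that the $t(a)$ fill the affine space
$t(1)+\cC_{bg}$.
Thus \eqref{eq:conditions} holds on this space, and there $\gamma(t)\in\Gamma$
by Lemmas~\ref{lem:moser} and~\ref{lem:vacuum}.
So it is enough to prove that the map
\[
  t(1)+\cC_{bg}\to\cP\times\fv,\qquad t\mapsto(F_0(t),\log\gamma(t))
\]
is surjective.

Fix a point of $\cP\times\fv$.
Suppose that this point minus the image of $t$ is $(E,Y)+O(m+1)$, where $E$
and $Y$ have internal degree $m$.
In each diagram of $-Y$, recolor the $y$-leg by $r$, one $x$-leg by $b$, and
the other $x$-legs by $g$.
Since there are at least two $x$-legs, we obtain an element
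$\delta_1\in\cC_{bg}$.
We have $\xi=-\partial_r$, and $\Lambda_s\delta_1$ has no $r$-leg.
Hence
\[
  \rho(\xi e^{\Lambda_s}\delta_1)=Y,\qquad
  E':=\rho(e^{\Lambda_0}\delta_1)=\rho(\Lambda_0\delta_1)\in\cP .
\]
By Lemma~\ref{lem:vogel}, $E-E'$ is a combination of diagrams with at least two
legs.
Recoloring one leg of each by $b$ and the others by $g$, we obtain
$\delta_0\in\cC_{bg}$.
It has no $r$-leg, so $\rho(\xi e^{\Lambda_s}\delta_0)=0$ and
$\rho(e^{\Lambda_0}\delta_0)=E-E'$.
By Lemma~\ref{lem:moser}, the image of $t+\delta_0+\delta_1$ differs from the
given point by $O(m+1)$.
Repeating this for $m=1,2,\dots$, we obtain in the limit a preimage of the
point.
\end{proof}

\section{Proof of Theorem~\ref{thm:size}}

By Corollary~\ref{cor}, $\cI$ is the algebra of $\Gamma$-invariant polynomial
functions on $\cP$.
Let $F^{(\ell)}$ be the $\ell$-loop part of $F\in\cP$.
A tree in $\cP$ or in $\fv$ has two $x$-legs at a common vertex and so is zero.
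Hence $\Gamma$ fixes $F^{(1)}$.

We write diagrams as tensors of a metrized Lie algebra, with orthonormal basis
$e_\alpha$, structure constants
$C_{\alpha\beta\gamma}=\langle[e_\alpha,e_\beta],e_\gamma\rangle$ and
$A=\ad x$.
Repeated indices stand for glued legs.
The wheel with $m$ legs ($m$ even) is $\omega_m=\tr A^m$, and
$F^{(1)}=\tr\varphi(A)$ for an even power series $\varphi$.

The product $\chi^{-1}(\chi D\cdot\chi D')$ is $D\sqcup D'$ plus terms with
fewer legs.
The term with one leg less is antisymmetric in $D$ and $D'$, so it vanishes by
the commutativity of $\cA(S^1)$.
Therefore the $1$-loop and $2$-loop parts of $F(K)$ are the sums of those of
$\log\chi^{-1}Z(K)$ and of $\log\chi^{-1}\nu$.
By the Melvin--Morton--Rozansky theorem \cite{BG,KSA} and the wheels formula
for $\nu$ \cite{BLT} (see \cite[Section 3.9]{Oh2}), for $F=F(K)$ we have
\begin{equation}\label{eq:mmr}
  \varphi(a)=\log\frac{\sinh(a/2)}{a/2}-\frac12\log\Delta_K(e^a),
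\end{equation}
where $\Delta_K$ is the symmetrized Alexander polynomial.
So the polynomial functions of $F^{(1)}$ are the polynomials in
$c_2,c_4,\dots$.

\begin{proof}[Proof of (1)]
Let $\pi$ be either the projection of $\cP$ to degrees at most $6$, or the
$\mathfrak{sl}_2$ weight system $\cP\to S(\mathfrak{sl}_2)[[h]]$, in which $h$
records the degree.
The hypothesis implies that $v$ depends only on $\pi(F)$.
We claim that if $E\in\cP$ has degree $d$ and no $1$-loop part, then
$\pi(E)=\pi(\dv X)$ for some $X\in\fv$ of degree $d+1$.

Assume the claim.
For such an $X$, the element $\exp(-X)F$ is $F-\dv X$ plus terms of degree above
$d$.
So we can move any $F$ in its orbit until $\pi(F)$ and $\pi(F^{(1)})$ agree up
to any given degree.
Hence $v(F)=v(F^{(1)})$, as required.

To prove the claim, put $\square=\partial_{xx}=\dv\circ\partial_x$.
If $D\in\cP$ has at least three legs, then $\square D\in\dv\fv$.
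Let $\omega_{m,k}$ be the wheel $\omega_m$ with $k$ bubbles inserted in one edge
of its rim; it has degree $m+k$.

The $\mathfrak{sl}_2$ weight of a diagram of degree $d$ with $2i$ legs is a
multiple of $|x|^{2i}h^d$, and it is zero if the number of legs is odd.
If the diagram is connected and has at least two loops, then $d\ge2i+1$.
The weight of $\omega_{2i+2,k}$ is non-zero, and $\square$ corresponds to the
Laplacian in three variables.
So the weight of $\square\omega_{2i+2,k}$ is a non-zero multiple of
$|x|^{2i}h^{2i+1+k}$ for all $i\ge1$ and $k\ge0$.
This proves the claim for $\mathfrak{sl}_2$.

In degrees $2,3,4,5,6$ the space $\cP$ has dimensions $1,1,2,3,5$ \cite{BN}.
The wheels account for one dimension in each even degree.
So it suffices to show that the following divergences are linearly
independent.
\[
\begin{array}{c|cccc}
 \text{degree}&3&4&5&6\\ \hline
 \text{two legs}&\square\omega_{4,0}&\square\omega_{4,1}&
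   \square\omega_{4,2},\ \square^3\omega_{8,0}&
   \square\omega_{4,3},\ \square^3\omega_{8,1}\\
 \text{four legs}&&&\square\omega_{6,0}&
   \square\omega_{6,1},\ \square^2\omega_{8,0}
\end{array}
\]
We glue the legs in pairs in all ways and apply the $\mathfrak{gl}_N$ weight
system.
A bubble gives a factor $\pm2N$, so $\square^i\omega_{m,k}$ is taken to a
non-zero constant times $N^k\langle\omega_m\rangle$.
Here $\langle\ \rangle$ is the Gaussian average with
$\langle x_{ij}x_{kl}\rangle=\delta_{il}\delta_{jk}$, and
$\omega_m=\sum_i(-1)^i\binom mi p_ip_{m-i}$ with $p_i=\tr x^i$.
Wick's formula gives
\begin{gather*}
 \langle p_2\rangle=N^2,\qquad \langle p_4\rangle=2N^3+N,\qquad
 \langle p_6\rangle=5N^4+10N^2,\\
 \langle p_8\rangle=14N^5+70N^3+21N,\qquad
 \langle p_1p_i\rangle=i\langle p_{i-1}\rangle,\qquad
 \langle p_2p_i\rangle=(N^2+i)\langle p_i\rangle,\\
 \langle p_3^2\rangle=12N^3+3N,\quad
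 \langle p_3p_5\rangle=45N^4+60N^2,\quad
 \langle p_4^2\rangle=4N^6+40N^4+61N^2.
\end{gather*}
From these we obtain
\begin{gather*}
 \langle\omega_4\rangle=10N^2(N^2-1),\qquad
 \langle\omega_6\rangle=70N^3(N^2-1),\\
 \langle\omega_8\rangle=84N^2(N^2-1)(7N^2+2).
\end{gather*}
So every element in the table is non-zero, and two elements in the same place
are not proportional.
Since $\cP$ is graded by the degree and by the number of legs, the claim
follows.
\end{proof}

\begin{proof}[Proof of (2)]
Define a linear map $\theta$ from power series in $a_1,a_2,a_3$ to $2$-loop
diagrams by
\[
  \theta(a_1^ia_2^ja_3^k)=C_{\alpha\beta\gamma}\,(A^i)_{\alpha\alpha'}
  (A^j)_{\beta\beta'}(A^k)_{\gamma\gamma'}\,C_{\alpha'\beta'\gamma'}.
\]
It is invariant under permutations of the variables, and it respects the
relation $a_1+a_2+a_3=0$, which we impose.
The even symmetric series then form the ring $\Q[[u,w^2]]$, where
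$u=\frac12(a_1^2+a_2^2+a_3^2)$ and $w=a_1a_2a_3$.
It is known that $\theta$ maps this ring isomorphically onto the $2$-loop part
of $\cP^+$; see \cite{Da} and \cite[Section 3.9]{Oh2}.
So we can write
\[
  F^{(2)}=\theta(\Theta),\qquad \Theta=\sum t_{i,j}u^iw^{2j},\qquad t_{0,0}=0 .
\]

By the IHX and AS relations, the $1$-loop part of $\fv$ consists of the elements
$X_\eta=\tr(\ad y\,\eta(A))$, where $\eta$ is an odd series without linear
term.
By the AS relation,
$\tr(\ad e_\alpha A^i\ad e_\alpha A^j)=-\theta(a_1^i(-a_2)^j)$.
Summing over $i+j=n-1$ for odd $n$ gives $\theta((a_1^n+a_2^n)/a_3)$, and so
\[
  \dv X_\eta=\theta\Bigl(\frac{\eta(a_1)+\eta(a_2)}{a_3}\Bigr).
\]
The matrices $\eta(A)$ and $\varphi'(A)$ are antisymmetric.
So the IHX relation
$C_{\alpha ij}C_{\alpha kl}=C_{\alpha ik}C_{\alpha jl}-C_{\alpha il}C_{\alpha jk}$
gives
\[
  X_\eta(F^{(1)})=\tr(\ad e_\alpha\,\eta(A))\tr(\ad e_\alpha\,\varphi'(A))
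  =2\,\theta\bigl(\eta(a_1)\varphi'(a_2)\bigr).
\]
We symmetrize these two formulas.
It follows that if $X\in\fv$ has $1$-loop part $X_\eta$, then $\exp X$ adds
$\frac13R_\eta$ to $\Theta$, where
\begin{equation}\label{eq:R}
  R_\eta=\sum_{i\ne j}\eta(a_i)\psi(a_j),\qquad \psi(a)=\frac1a+\varphi'(a).
\end{equation}

Letting $a_3$ tend to $0$, we find
$R_\eta(a,-a,0)=-\eta'(a)-2\psi(a)\eta(a)$.
For $\eta=a^n$ this is $-(n+2)a^{n-1}$ plus higher terms.
Hence there is a unique $\eta$ such that $\Theta-R_\eta$ vanishes at
$(a,-a,0)$, or equivalently is divisible by $w^2$.
For this $\eta$ we define $v_{i,j}$ by
\[
  \Theta-R_\eta=\sum_{i\ge0,\ j\ge1}v_{i,j}\,u^iw^{2j}.
\]
The left side does not change when a series $R_{\tilde\eta}$ is added to
$\Theta$, so $v_{i,j}$ is $\Gamma$-invariant.
By construction $v_{i,j}-t_{i,j}$ is a polynomial in the $t_{k,0}$ and the
coefficients of $\varphi$.
Moreover $v_{i,j}$ is homogeneous of degree $2i+6j+1$ for the grading of $\cP$.
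Since the $t_{i,j}$ and the coefficients of $\varphi$ are independent
coordinates on $\cP$, the algebraic independence follows.
\end{proof}

\begin{rem}
For a knot we have $\psi(a)=a^{-1}+\alpha a+\beta a^3+\cdots$ by
\eqref{eq:mmr}, where
\[
  \alpha=\frac1{12}-c_2,\qquad \beta=-\frac1{720}-\frac{c_2}6+c_2^2-2c_4 .
\]
Up to order $6$ in the $a_i$,
\begin{gather*}
  R_{a^3}=-5u-2\alpha u^2+\beta(6w^2-2u^3),\\
  R_{a^5}=-7u^2-\alpha(2u^3+3w^2),\qquad R_{a^7}=-9u^3-3w^2 .
\end{gather*}
So the invariant of degree $7$ is
\begin{equation}\label{eq:v7}
  v_{0,1}=t_{0,1}-\frac13\,t_{3,0}-\frac{\alpha}{3}\,t_{2,0}
  +\Bigl(\frac{2\alpha^2}{15}+\frac{4\beta}{3}\Bigr)t_{1,0}.
\end{equation}
Up to a constant factor, $\Theta$ is the $2$-loop polynomial of $K$ at
$(e^{a_1},e^{a_2},e^{a_3})$ divided by $\prod_i\Delta_K(e^{a_i})$; see
\cite{GK,Oh2}.
Formula \eqref{eq:R} is the counterpart for the Kontsevich invariant of
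Lescop's variation formula \cite{Le}, whose function $I_\Delta(e^a)$ is our
$-2\psi(a)$.
Each $v_{i,j}$ is unchanged by reversing $K$ and changes sign under mirror
image.
So it vanishes whenever $S^3_0(K)$ has an orientation-reversing diffeomorphism.
\end{rem}

\begin{proof}[Proof of (3)]
We have $\trdeg\cV(\ell,n)=\dim\cP(\ell,n)$.
The diagrams in $\fv$ with at least $\ell$ loops or of degree above $n+1$ span
an ideal, which acts trivially on $\cP(\ell,n)$.
Let $\fv(\ell,n)$ be the quotient.
For a unipotent group acting on an affine space in characteristic $0$, the
field of invariants is the fraction field of the ring of invariants, and its
transcendence degree is the codimension of a generic orbit
\cite[Sections 2 and 3]{PV}.
So the difference of transcendence degrees in the statement is at most
$\dim\fv(\ell,n)$.

Let $Y$ be a connected uni-trivalent graph with oriented edges.
A monomial in variables indexed by the edges defines a diagram, by attaching to
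each edge as many $x$-legs as the exponent indicates.
By the IHX relation, this map factors through the ring $\Q[Y]$ in which the
signed sum of the three variables at each trivalent vertex is zero.
A non-zero $k$-loop diagram in $\fv$ has no two $x$-legs at a common vertex.
So it comes in this way from one of the finitely many $k$-loop graphs $Y$ with
a single leg $y$.
Such a graph has $3k-1$ edges and gives $2k-1$ independent relations, so
$\Q[Y]$ is a polynomial ring in $k$ variables.
Summing over $k\le\ell-1$, we obtain $\dim\fv(\ell,n)\le C'n^{\ell-1}$.

For the lower bound we use the planar part of the $\mathfrak{gl}_N$ weight
system, as in \cite{CD,Da}.
The cases $\ell=1,2$ follow from the descriptions above.
For $\ell\ge3$ let $Y$ be a $3$-connected planar trivalent graph with $\ell+1$
faces, for example a tetrahedron or a prism.
Give the faces variables $s_0,\dots,s_\ell$, and send each edge variable to the
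difference of the variables on its two sides.
This identifies $\Q[Y]$ with the ring of translation-invariant polynomials
$P(s_0,\dots,s_\ell)$.
Let $Y(P)$ be the corresponding combination of diagrams; its degree is
$\ell-1+\deg P$.

The $\mathfrak{gl}_N$ weight of $Y(P)$ at
$x=\operatorname{diag}(\lambda_1,\dots,\lambda_N)$ is a signed sum over the
choices of cyclic orders at the vertices of $Y$, and over the labelings by
$1,\dots,N$ of the boundary circles of the resulting surface.
An $x$-leg contributes $\lambda_i-\lambda_j$, where $i$ and $j$ are the labels
on the two sides of its edge.
A surface with $k$ boundary circles thus contributes a homogeneous polynomial
of degree $k$ in $p_0=N,p_1,p_2,\dots$, and these are algebraically independent
as $N$ and $x$ vary.
The maximum $k=\ell+1$ occurs only for planar surfaces.
By Whitney's uniqueness theorem these come from the given embedding and its
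mirror image, and their signs agree because $Y$ has an even number of vertices.
So if $P\ne0$ is symmetric and even, the part of degree $\ell+1$ is
\[
  \pm2\sum_{i_0,\dots,i_\ell}P(\lambda_{i_0},\dots,\lambda_{i_\ell})\ne0 .
\]
Hence $P\mapsto Y(P)$ is injective on such polynomials.
They form the ring of invariants of a finite group acting linearly on a space
of dimension $\ell$.
Therefore $\dim\cP(\ell,n)\ge Cn^\ell$ for large $n$.
\end{proof}

\end{document}
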